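\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ind}{{\bf 1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{On the limit laws of the empty balls of a super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a critical or subcritical super-Brownian motion in $\R^d$ with a stationary ergodic initial measure, and let $R_t$ be the distance from the origin to its support at time $t$. We assume only that the branching mechanism $\psi$ satisfies the Keller--Osserman condition, without which $R_t=0$. We prove that $R_t$ has a non-degenerate limit law under some affine normalization if and only if
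$$\lim_{z\downarrow0}\frac{\psi(z)}{z^{1+2/d}}\ \text{exists in }(0,\infty]\qquad\text{or}\qquad\int_0^1\frac{\psi(z)}{z^{2+2/d}}\,dz<\infty,$$
and we identify all the limits. If the ratio tends to $0$ and the integral diverges, a Fr\'echet law of index $d/2$ appears after a nonlinear change of scale and a centering. If the ratio has no limit in $[0,\infty]$, no such transformation produces a non-degenerate limit.
\end{abstract}

\section{Introduction and Main results}
\subsection{Introduction}
Let $\{X_t\}_{t\ge0}$ be a super-Brownian motion (SBM) in $\R^d$ with branching mechanism
$$\psi(z)=az+bz^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,n(dy),\qquad z\ge0,$$
where $a,b\ge0$, $\int(y\wedge y^2)\,n(dy)<\infty$ and $\psi\not\equiv0$. It is critical if $a=0$ and subcritical otherwise. Its law $\PP_\mu$ given $X_0=\mu$ is determined by
$$\E_\mu\big[e^{-\langle X_t,f\rangle}\big]=e^{-\langle\mu,V_tf\rangle}$$
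for bounded Borel $f\ge0$, where $u(t,\cdot)=V_tf$ is the bounded nonnegative mild solution of
\begin{equation}\label{pde}
\partial_tu=\tfrac12\Delta u-\psi(u),\qquad u(0,\cdot)=f.
\end{equation}
See \cite{LeGall,Li} for the general theory.

Write $\lambda$ for the Lebesgue measure, $B(r):=\{x:|x|<r\}$ and $\omega_d:=\lambda(B(1))$. Under $\PP$, the initial state $X_0$ is a stationary ergodic random measure with mean $\lambda$. Examples are $\lambda$ itself and the Poisson random measure with intensity $\lambda$. We study the radius of the largest empty ball,
$$R_t:=\sup\{r>0:X_t(B(r))=0\},\qquad\sup\emptyset:=0.$$

The problem goes back to R\'ev\'esz \cite{Rev96,Rev02}, who considered the critical branching Wiener process; see also Hu \cite{Hu}. Xiong and Zhang \cite{XZ} treated the SBM with $\psi(z)=z^2$ and a Poisson initial state. They showed that $R_t/t$, $R_t/\sqrt t$ and $R_t$ converge in law for $d=1$, $d=2$ and $d\ge3$ respectively, and found the tails of the limits. For branching random walks, Xiong and Zhang \cite{XZ2} and Zhang \cite{Zhang} obtained three regimes according as the stability index $1+\beta$ of the offspring law is below, at or above $1+2/d$. The hypotheses on the offspring law in \cite{Zhang} are, respectively, regular variation, an exact power tail, and a finite moment of order larger than $1+2/d$. According to \cite[Section 1.1]{Zhang}, Liu, Xiong and Zhang \cite{LXZ} extended \cite{XZ} to SBMs with more general mechanisms, including subcritical ones and ones of infinite variance.

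The aim of this paper is to decide, for every $\psi$ and every $d$, whether $R_t$ has a limit law. Our main contributions are the necessary and sufficient conditions of Theorem \ref{th5} and a fourth regime, described in Theorem \ref{th3}. To our knowledge both are new. We have not been able to consult \cite{LXZ}. It should be expected to overlap with the convergence statements in Theorems \ref{th1}, \ref{th2} and \ref{th4}, and we claim no priority for those. We prove them because the classification needs them under exactly the stated hypotheses.

Our method is analytic, and has antecedents in the study of \eqref{pde} with a power nonlinearity. Gmira and V\'eron \cite{GV} showed that the exponent $1+2/d$ decides whether the mass of a solution tends to zero. At that exponent solutions approach a Gaussian with logarithmically decaying mass; see Galaktionov, Kurdyumov and Samarskii \cite{GKS}. We prove a form of this Gaussian approximation that is uniform in $\psi$ and in the radius of the ball (Proposition \ref{ode}).

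\subsection{Main Results}
We assume the Keller--Osserman condition
\begin{equation}\label{KO}
\int_1^\infty\frac{dz}{\sqrt{z\psi(z)}}<\infty,
\end{equation}
which is equivalent to Sheu's compact support condition \cite{Sheu}. Nothing is lost: if \eqref{KO} fails, then $R_t=0$ almost surely for each $t>0$ (Lemma \ref{noKO}). Define $v(t)$ by $\int_{v(t)}^\infty dz/\psi(z)=t$, so that $\PP_{\delta_0}(X_t=0)=e^{-v(t)}$. For $t>0$ put
$$\ell(t):=t^{1+d/2}\psi(t^{-d/2}),\qquad\Lambda(t):=c_d\int_1^t\ell(s)\frac{ds}s,\qquad c_d:=\frac1{\pi d}\Big(1+\frac2d\Big)^{-d/2}.$$
Thus $\ell(t)$ is the ratio $\psi(z)/z^{1+2/d}$ at $z=t^{-d/2}$, and $\Lambda(\infty)<\infty$ means that $\int_0^1\psi(z)z^{-2-2/d}dz<\infty$. For $\beta\in(0,1]$, let $H_\beta(t,r)$ be the value of $-\log\PP_\lambda(R_t\ge r)$ for the mechanism $z^{1+\beta}$.

We list the four regimes in order of decreasing strength of branching.

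\begin{theorem}\label{th1}
If $\ell(t)\to\infty$, then for every $r>0$,
$$\lim_{t\to\infty}\PP\big(v(t)^{1/d}R_t\ge r\big)=e^{-\omega_dr^d}.$$
\end{theorem}

\begin{theorem}\label{th2}
If $\ell(t)\to\ell_\infty\in(0,\infty)$, then $d\ge2$ and for every $r>0$,
$$\lim_{t\to\infty}\PP\big(R_t/\sqrt t\ge r\big)=\exp\big\{-\ell_\infty^{-d/2}A_d(r)\big\},\qquad A_d(r):=H_{2/d}(1,r)\in(0,\infty).$$
Moreover, $A_d(r)\sim(d/2)^{d/2}\omega_dr^d$ as $r\to\infty$, and $A_d(r)\sim(2c_d\log\frac1r)^{-d/2}$ as $r\to0$.
\end{theorem}

In the next regime $R_t$ still tends to infinity, but its law is spread over many orders of magnitude.

\begin{theorem}\label{th3}
If $\ell(t)\to0$ and $\Lambda(\infty)=\infty$, then there is a continuous strictly increasing function $\Theta:[0,\infty)\to\R$ such that for every $y>0$,
$$\lim_{t\to\infty}\PP\big(\Lambda(t)-\Theta(R_t)\le y\big)=\exp\{-y^{-d/2}\}.$$
If in addition $\liminf_{z\downarrow0}\psi(2z)/\psi(z)>2$, one can take $\Theta(r)=\Lambda(1+r^2)$.
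\end{theorem}

\begin{theorem}\label{th4}
If $\Lambda(\infty)<\infty$, then for every $r>0$,
$$\lim_{t\to\infty}\PP(R_t\ge r)=e^{-K(r)},$$
where $0<K(r)<\infty$ and $K(\infty)=\infty$. Suppose further that $\psi$ is regularly varying at $0$ with index $1+\beta$, and let $z_r$ solve $\psi(z_r)/z_r=r^{-2}$. Then, as $r\to\infty$,
$$K(r)\sim\begin{cases}\kappa_{d,\beta}\,r^dz_r,&\beta>2/d,\\[2pt]\big(\Lambda(\infty)-\Lambda(z_r^{-2/d})\big)^{-d/2},&\beta=2/d,\end{cases}$$
where $\kappa_{d,\beta}:=\lim_{t\to\infty}H_\beta(t,1)\in(0,\infty)$ for $\beta>2/d$.
\end{theorem}

Our main theorem says that this list is complete.

\begin{theorem}\label{th5}
{\rm(i)} There exist $a_t>0$ and $b_t\in\R$ such that $(R_t-b_t)/a_t$ has a non-degenerate limit law as $t\to\infty$ if and only if $\ell(t)$ has a limit in $(0,\infty]$ or $\Lambda(\infty)<\infty$.

{\rm(ii)} There exist a continuous strictly increasing $\Theta:[0,\infty)\to\R$ and $b_t\in\R$ such that $\Theta(R_t)-b_t$ has a non-degenerate limit law as $t\to\infty$ if and only if $\ell(t)$ has a limit in $[0,\infty]$.
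\end{theorem}

By convergence of types, every limit in (i) is an affine image of a law in Theorem \ref{th1}, \ref{th2} or \ref{th4}.

\begin{remark}
For $\psi(z)=z^2$ we have $\ell(t)=t^{1-d/2}$, $v(t)=1/t$ and $z_r=r^{-2}$. Theorems \ref{th1}, \ref{th2} and \ref{th4} then give the three theorems of \cite{XZ}. If $d\le2$ or $a>0$, then $\ell$ always has a limit in $(0,\infty]$; see \eqref{basic}. The new phenomena therefore concern critical mechanisms in $d\ge3$.
\end{remark}

\begin{remark}
Let $d\ge3$ and $\psi(z)\sim z^{1+2/d}(\log\frac1z)^{-\gamma}$ as $z\downarrow0$. The four regimes correspond to $\gamma<0$, $\gamma=0$, $0<\gamma\le1$ and $\gamma>1$. For $\gamma=1$ the growth exponent of $R_t$ is itself random:
$$\lim_{t\to\infty}\PP\Big(\frac{\log R_t}{\log t}\ge x\Big)=\exp\Big\{-\Big(\frac{2c_d}d\log\frac1{2x}\Big)^{-d/2}\Big\},\qquad0<x<\tfrac12.$$
\end{remark}

\begin{remark}
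Let $d\ge3$, $a=b=0$ and $n=\sum_{k\in\mathbb Z}2^{-k(1+2/d)}\delta_{2^k}$. Then $\psi(z)/z^{1+2/d}$ is a positive non-constant periodic function of $\log z$. So $\psi$ is comparable to a stable mechanism, yet neither kind of limit law in Theorem \ref{th5} exists.
\end{remark}

Section \ref{s2} reduces the problem to a differential inequality for the void probability. Theorems \ref{th1}--\ref{th4} are proved in Sections \ref{s3}--\ref{s6}, and Theorem \ref{th5} in Section \ref{s7}. The letters $c,C$ denote positive constants that may change from line to line. For Karamata's theorem, Potter's bounds and the monotone density theorem we refer to \cite[Chapter 1]{BGT}.

\section{Preliminaries}\label{s2}
Let $W$ be a standard Brownian motion in $\R^d$, with density $p_t$ and semigroup $P_t$. The function $\phi(z):=\psi(z)/z$ is nonnegative, nondecreasing and concave, and $\ell(t)=t\phi(t^{-d/2})$. Hence for $k\ge1$,
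\begin{equation}\label{basic}
\phi(z)\le\phi(kz)\le k\phi(z),\qquad k^{1-d/2}\ell(t)\le\ell(kt)\le k\ell(t).
\end{equation}
The operator $V_t$ is monotone, and the Feynman--Kac formula reads
$$V_tf(x)=\E_x\Big[f(W_t)\exp\Big\{-\int_0^t\phi(V_{t-s}f(W_s))\,ds\Big\}\Big].$$
It gives, for $0\le f\le M$ and bounded $g\ge0$,
\begin{equation}\label{FK}
e^{-t\phi(M)}P_tf\le V_tf\le P_tf,\qquad V_t(f+g)\le V_tf+P_tg.
\end{equation}
Set
$$u_r(t,x):=-\log\PP_{\delta_x}(X_t(B(r))=0),\qquad H(t,r):=\int_{\R^d}u_r(t,x)\,dx.$$
Then $\PP_\mu(R_t\ge r)=e^{-\langle\mu,u_r(t)\rangle}$, and in particular $\PP_\lambda(R_t\ge r)=e^{-H(t,r)}$. As $\theta\uparrow\infty$, $u_r(t)$ is the increasing limit both of $V_t(\theta\ind_{B(r)})$ and of $U_\theta(t):=V_t(\theta(r-|\cdot|)^+)$. The functions $U_\theta$ are bounded classical solutions of \eqref{pde}, so the maximum principle applies to them.

About $X_0$ we use only its mean and the mean ergodic theorem \cite[Section 12.2]{DVJ}:
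\begin{equation}\label{erg}
\lim_{\rho\to\infty}\E\big|X_0(B(\rho))/(\omega_d\rho^d)-1\big|=0.
\end{equation}

The first lemma explains assumption \eqref{KO}. For its analogue for point sources, see Nguyen Phuoc and V\'eron \cite{NV}.

\begin{lemma}\label{noKO}
If \eqref{KO} fails, then $\PP(R_t=0)=1$ for every $t>0$.
\end{lemma}
\begin{proof}
By \eqref{erg}, $X_0$ has infinite mass, so it suffices to show that $\inf_xu_r(t,x)>0$. The Feynman--Kac formula gives $V_t(\theta\ind_{B(r)})\ge(V_t\theta)P_t\ind_{B(r)}$. If $\int^\infty dz/\psi(z)=\infty$, then $V_t\theta\to\infty$ as $\theta\to\infty$, and $u_r\equiv\infty$.

Suppose that this integral is finite. There is $c=c(d)\in(0,1)$ such that $e^{-1}P_\tau\ind_{B(\rho)}\ge c$ on $B(\rho+\sqrt\tau)$ whenever $\tau\le\rho^2$. Put $y_j=c^{-j}$ and $\tau_j=1/\phi(y_j)$. Then $\sum_{j\ge1}\tau_j<\infty$ and $\sum_{j\ge1}\sqrt{\tau_j}=\infty$. Fix $k$ with $\sum_{j>k}\tau_j<t\wedge r^2$. By \eqref{FK},
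$$V_{\tau_j}(y_j\ind_{B(\rho)})\ge y_{j-1}\ind_{B(\rho+\sqrt{\tau_j})}\qquad(j>k,\ \rho\ge r).$$
Apply this for $j=N,\dots,k+1$, use \eqref{FK} for the remaining time, and let $N\to\infty$. We obtain $u_r(t,x)\ge y_ke^{-t\phi(y_k)}$ for all $x$.
\end{proof}

From now on \eqref{KO} holds, and $\varrho(z):=\int_z^\infty(y\psi(y))^{-1/2}dy$. Note that $u_r(t)\le v(t)$ and $u_r(t+s)=V_tu_r(s)$. The next estimates use the classical barrier of Keller and Osserman; compare \cite{DIP,ZZ}.

\begin{lemma}\label{upper}
{\rm(i)} $t\phi(v(t))\ge1$ and $v(\varrho(z)^2)\le z$.

{\rm(ii)} If $\rho\ge r$ and $u_r(s,x)\le M$ for all $0<s\le t$ and $|x|\ge\rho$, then $u_r(t,x)\le Me^{-(|x|-\rho)^2/2t}$ for $|x|\ge\rho$.

{\rm(iii)} The hypothesis of {\rm(ii)} holds whenever $\rho\ge r+\varrho(M)$.
\end{lemma}
\begin{proof}
(i) By \eqref{basic}, $\varrho(z)\ge2\phi(z)^{-1/2}$ and
$$\frac1{\phi(z)}\le\int_z^\infty\frac{dy}{\psi(y)}\le\phi(z)^{-1/2}\varrho(z)\le\varrho(z)^2.$$

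(ii) Let $e=x/|x|$. In the half-space $\{y:y\cdot e>\rho\}$, $U_\theta$ is a subsolution of the heat equation. It vanishes initially and is at most $M$ on the boundary. Hence
$$U_\theta(t,x)\le M\,\PP_0\Big(\sup_{s\le t}W_s\cdot e\ge|x|-\rho\Big)\le Me^{-(|x|-\rho)^2/2t}.$$

(iii) Define $w$ by $\int_{w(s)}^\infty(4\int_0^y\psi)^{-1/2}dy=s$. Then $\frac12w''=\psi(w)$ on $(0,\infty)$ and $w(0+)=\infty$. Comparison in the half-spaces $\{y\cdot e>r\}$ gives $U_\theta(s,x)\le w(|x|-r)$ for $|x|>r$. Since $\int_0^y\psi\ge y\psi(y)/3$ by \eqref{basic}, we have $w(\varrho(M))\le M$.
\end{proof}

Thus $H$ is finite. Integrating the mild form of \eqref{pde} over $\R^d$ shows that $H$ is $C^1$ in $t$, with
\begin{equation}\label{mass}
\partial_tH(t,r)=-\int\psi(u_r(t,x))\,dx<0.
\end{equation}
Its dependence on $r$ is governed by a property of parallel sets due to Kneser \cite{Kneser}.

\begin{lemma}\label{concave}
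$H(t,r)$ is a concave function of $r^d$, and $H(t,r)\ge\omega_dv(t)r^d$. Consequently $H$ is jointly continuous, and
\begin{equation}\label{doubling}
H(t,r)<H(t,kr)\le k^dH(t,r)\qquad(k>1).
\end{equation}
\end{lemma}
\begin{proof}
Under $\PP_{\delta_0}$ the measure $X_t$ is infinitely divisible and vanishes with probability $e^{-v(t)}$. It is therefore a Poisson sum of nonzero clusters, whose intensity $N_t$ has mass $v(t)$. By translation invariance and Fubini's theorem,
$$H(t,r)=\int\lambda(\operatorname{supp}\nu+B(r))\,N_t(d\nu),$$
which gives the lower bound. For a finite set $S$, let $\rho_i(e)$ be the extent in direction $e$ of the Voronoi cell of its $i$th point. Then
$$\lambda(S+B(r))=\frac1d\sum_i\int_{|e|=1}\min\{r^d,\rho_i(e)^d\}\,de$$
is concave in $r^d$. The same holds for any closed $S$ by an increasing limit. A positive, concave and unbounded function of $r^d$ satisfies \eqref{doubling}.
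\end{proof}

\begin{lemma}\label{shape}
The function $u_r(t,\cdot)$ is radial and nonincreasing in $|x|$, while $u_r(t,x)/p_t(x)$ is nondecreasing in $|x|$. In particular, with $G(t,r):=(2\pi t)^{d/2}u_r(t,0)$,
\begin{equation}\label{GH}
Gp_t\le u_r(t)\le Gt^{-d/2},\qquad G\le H.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to consider $U=U_\theta$, which is radial by uniqueness. In a half-space not containing the origin, $U$ is bounded by its mirror image, by comparison. So $U$ is nonincreasing in $|x|$.

Fix $\xi\ne0$, and put $E(s,x):=e^{\xi\cdot x+|\xi|^2s/2}$ and $\tilde U(s,x):=E(s,x)U(s,x+\xi s)$. In the region $\{E>1\}$,
$$(\partial_s-\tfrac12\Delta)\tilde U=-E\psi(\tilde U/E)\ge-\psi(\tilde U),$$
and $\tilde U\ge U$ at $s=0$. On the lateral boundary $\{E=1\}$ we have $|x+\xi s|=|x|$, so $\tilde U=U$. Since $U-\tilde U$ is bounded above, the maximum principle gives $\tilde U\ge U$ in the region. As $E(t,x)=p_t(x)/p_t(x+\xi t)$, the second assertion follows by taking $\xi$ in the direction of $x$.
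\end{proof}

The next lemma allows us to replace $\PP$ by $\PP_\lambda$ in all five theorems.

\begin{lemma}\label{reduce}
$\sup_{r>0}|\PP(R_t\ge r)-e^{-H(t,r)}|\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{shape}, the probability density $u_r(t)/H$ is a mixture of uniform densities on the balls $B(\rho)$. By \eqref{GH}, the radii $\rho\le M$ have total weight at most $\omega_dM^dt^{-d/2}$. Hence \eqref{erg} shows that $\zeta:=\langle X_0,u_r(t)\rangle/H\to1$ in $L^1$, uniformly in $r$. It remains to note that $\PP(R_t\ge r)=\E[e^{-H\zeta}]$ and $\sup_{h\ge0}|e^{-h\zeta}-e^{-h}|\le2|\zeta-1|$.
\end{proof}

The following lemma is the key estimate. It says that $u_r(t)$ is nearly Gaussian as soon as the absorption at the single point $(t,0)$ is weak.

\begin{lemma}\label{gauss}
For every $\eps\in(0,1)$ there is $\delta=\delta(\eps,d)>0$ such that $t\phi(u_r(t,0))\le\delta$ implies $r<\sqrt t$ and $G(t,r)\ge(1-\eps)H(t,r)$.
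\end{lemma}
\begin{proof}
Write $z=u_r(t,0)>0$. Let $\eta\in(0,1)$, and put $\rho=\eta\sqrt t$, $q=\PP_0(|W_1|<\eta)$ and $M=2z/q$. Suppose that $\delta<q/4$. We claim that
\begin{equation}\label{claim}
r\le\rho\qquad\text{and}\qquad u_r(s,x)\le M\quad\text{for }0<s\le t,\ |x|\ge\rho.
\end{equation}
Otherwise, by radial monotonicity, $u_r(t)\ge V_{t-s}(M\ind_{B(\rho)})$ for some $s\in[0,t]$. Then \eqref{basic} and \eqref{FK} give $z\ge Mqe^{-t\phi(M)}\ge2ze^{-2\delta/q}>z$, which is absurd.

Choose $\gamma=\gamma(\eta,d)\in(0,\frac12)$ with
$$\frac2q\int_{|x|\ge2\eta}e^{-(|x|-\eta)^2/2\gamma}dx\le\eta,$$
and let $s=\gamma t$. By \eqref{claim} and Lemma \ref{upper}(ii), the mass of $u_r(s)$ outside $B(2\rho)$ is at most $\eta zt^{d/2}\le\eta H(t,r)$. Its mass inside $B(2\rho)$ is therefore at least $(1-\eta)H(t,r)$. By Lemma \ref{shape} and \eqref{claim}, we also have $u_r(s)\le e^{\eta^2/2\gamma}M=:C_\eta z$. Hence \eqref{FK} gives
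$$z\ge e^{-C_\eta\delta}P_{t-s}u_r(s)(0)\ge e^{-C_\eta\delta}(2\pi t)^{-d/2}e^{-4\eta^2}(1-\eta)H(t,r).$$
Now take first $\eta$ and then $\delta$ small.
\end{proof}

Let $Z:=p_1(\xi)^{-2/d}$, where $\xi$ has the probability density $\frac2{dc_d}p_1^{1+2/d}$. Then $Z\ge1$ and $\E Z<\infty$. Define
$$\bar\ell(t):=c_d\E[\ell(tZ)],\qquad\bar\Lambda(t):=\E[\Lambda(tZ)].$$
We have $t\bar\Lambda'(t)=\bar\ell(t)$ and $\Lambda\le\bar\Lambda\le\Lambda(\infty)$. The function $\bar\ell$ obeys the same inequalities \eqref{basic} as $\ell$, and $\bar\ell/\ell$ lies between two positive constants depending only on $d$. If $\ell$ is slowly varying, then $\bar\ell\sim c_d\ell$ by dominated convergence. Finally, set
$$Y(t,r):=H(t,r)^{-2/d},\qquad\chi(t,r):=t\phi(Ht^{-d/2})=\ell(tY)/Y.$$

\begin{proposition}\label{ode}
For all $t,r>0$,
\begin{equation}\label{ode1}
(G/H)^2\,\bar\ell(tY)\le t\,\partial_tY\le\bar\ell(tY),
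\end{equation}
and, with $C=C(d)$,
\begin{equation}\label{ode2}
\frac{(G/H)^2}{1+C\chi}\,\partial_t[\bar\Lambda(tY)]\le\partial_tY\le\partial_t[\bar\Lambda(tY)].
\end{equation}
Moreover, $G/H\to1$ as $\chi\to0$, uniformly in $t$, $r$ and $\psi$.
\end{proposition}
\begin{proof}
Write $u=u_r(t)$. By Lemma \ref{shape} there is $\rho$ such that $u\le Hp_t$ in $B(\rho)$ and $u\ge Hp_t$ outside it. Let $u_*$ be the value of $u$ on $\{|x|=\rho\}$. Since $\psi$ is convex and $u$ is radially nonincreasing,
$$\psi(Hp_t)-\psi(u)\ge\psi'(u)(Hp_t-u)\ge\psi'(u_*)(Hp_t-u).$$
The right side has integral zero, so $\int\psi(u)\le\int\psi(Hp_t)$. In the other direction, \eqref{GH} and \eqref{basic} give $\psi(u)\ge(G/H)^2\psi(Hp_t)$. Using $\psi(z)=z^{1+2/d}\ell(z^{-2/d})$, we compute
$$\frac2d\int\psi(Hp_t(x))\,dx=\frac{H^{1+2/d}}t\,\bar\ell(tY).$$
So \eqref{ode1} follows from \eqref{mass}. Next,
$$t\,\partial_t[\bar\Lambda(tY)]=\bar\ell(tY)(1+t\,\partial_tY/Y),\qquad0\le t\,\partial_tY/Y\le C\chi,$$
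which gives \eqref{ode2}. The last assertion follows from Lemma \ref{gauss}, because $t\phi(u_r(t,0))\le\chi$.
\end{proof}

\begin{lemma}\label{extinct}
If $\Lambda(\infty)=\infty$, then $H(t,r)\to0$ as $t\to\infty$, for every $r>0$.
\end{lemma}
\begin{proof}
Suppose that $H(t,r)\downarrow K>0$. The function $P_{t-s}u_r(s)-u_r(t)$ is nonnegative, and its integral is at most $H(s,r)-K$. So for large $s$,
$$\liminf_{t\to\infty}\int_{B(\sqrt t)}u_r(t,x)\,dx\ge K\,\PP_0(|W_1|<1)-(H(s,r)-K)>0.$$
Thus $\liminf_tG(t,r)>0$, and \eqref{ode1} gives $t\,\partial_tY\ge c\ell(t)$ for large $t$. This is impossible, since $Y$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}
We show that the lower bound in Lemma \ref{concave} is sharp for balls much larger than $\sqrt t$. The estimate is stated under a weaker hypothesis, as it is needed again in Section \ref{s7}.

\begin{lemma}\label{large}
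Suppose that $\inf_{t\ge1}\ell(t)>0$.

{\rm(i)} For $t\ge1$, $v(t)\le Ct^{-d/2}$ and $u_r(t,x)\le Ct^{-d/2}\exp\{-((|x|-r-\sqrt t)^+)^2/2t\}$.

{\rm(ii)} For every $\eps>0$ there is $M$ such that, for $t\ge1$ and $r\ge M\sqrt t$,
$$\omega_dv(t)r^d\le H(t,r)\le(1+\eps)\omega_dv(t)r^d+\eps.$$
\end{lemma}
\begin{proof}
The hypothesis gives $\varrho(z)\le Cz^{-1/d}$ for $z\le1$. Since $\varrho(\infty)=0$, a larger $C$ satisfies $\varrho(C\rho^{-d})\le\rho$ for all $\rho\ge1$. By Lemma \ref{upper}, for $\rho\ge1$ we have $v(\rho^2)\le C\rho^{-d}$ and
$$u_r(t,x)\le C\rho^{-d}e^{-(|x|-r-\rho)^2/2t}\qquad(|x|\ge r+\rho).$$
Taking $\rho=\sqrt t$ proves (i). Taking $\rho=\eta r\ge1$ gives
$$H(t,r)\le(1+2\eta)^d\omega_dv(t)r^d+C\eta^{-d}\int_{|x|\ge1+2\eta}e^{-(|x|-1-\eta)^2r^2/2t}\,dx.$$
For (ii), choose $\eta$ small and then $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If $\ell(t)\to\infty$, then $\int_z^\infty dy/\psi(y)=o(z^{-2/d})$ as $z\downarrow0$. This means that $v(t)^{-1/d}/\sqrt t\to\infty$. Lemma \ref{large}(ii) now gives $H(t,rv(t)^{-1/d})\to\omega_dr^d$.
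\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s4}
The theorem is a consequence of the following scaling limit. Recall that $\phi(z_\rho)=\rho^{-2}$.

\begin{lemma}\label{scaling}
If $\psi$ is regularly varying at $0$ with index $1+\beta$, where $\beta\in(0,1]$, then for $t,r>0$,
$$\tilde H(t,r):=\frac{H(\rho^2t,\rho r)}{z_\rho\rho^d}\longrightarrow H_\beta(t,r)\qquad\text{as }\rho\to\infty.$$
\end{lemma}
\begin{proof}
Rescaling \eqref{pde} shows that $\tilde H$ is the function $H$ of the mechanism $\tilde\psi(y)=\psi(z_\rho y)/\psi(z_\rho)$. We mark all objects attached to $\tilde\psi$ with a tilde. Since $\tilde\psi(y)\to y^{1+\beta}$ locally uniformly, Gronwall's lemma shows that, for bounded $f$, $\tilde V_tf$ converges uniformly to the solution for the stable mechanism. If $f$ is also integrable, the convergence holds in $L^1$ by \eqref{FK}. Taking $f=\theta\ind_{B(r)}$ and letting $\theta\to\infty$ gives $\liminf\tilde H(t,r)\ge H_\beta(t,r)$.

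By Karamata's theorem, $\tilde\varrho(y)=\varrho(z_\rho y)/\rho\to(2/\beta)y^{-\beta/2}$. Given $\eta>0$ and $s\in(0,t)$, we can thus choose $y=y(\eta)$ and $M=M(s)$ with $\tilde\varrho(y)\le\eta$ and $\tilde\varrho(M)^2\le s$ for large $\rho$. By Lemma \ref{upper},
$$\tilde u_r(s)\le M\ind_{B(r+2\eta)}+g_s,\qquad g_s(x):=ye^{-(|x|-r-\eta)^2/2s}\ind_{\{|x|\ge r+2\eta\}}.$$
So \eqref{FK} gives $\limsup\tilde H(t,r)\le H_\beta(t-s,r+2\eta)+\int g_s$. Let $s\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{basic}, $d\ge2$. Lemma \ref{scaling} applies with $\beta=2/d$, and $z_\rho\rho^d\to\ell_\infty^{-d/2}$. This proves the convergence.

For the asymptotics of $A_d$, let $\psi(z)=z^{1+2/d}$. Then $v(1)=(d/2)^{d/2}$, and Lemma \ref{large}(ii) gives the behaviour as $r\to\infty$. By Lemma \ref{extinct}, $\chi(t,1)=1/Y(t,1)\to0$. Since $\bar\ell\equiv c_d$, Proposition \ref{ode} gives $Y(t,1)\sim c_d\log t$. The behaviour as $r\to0$ follows from the scaling relation $A_d(r)=H(r^{-2},1)$.
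\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s5}
The proof has three steps. We integrate \eqref{ode2} between two levels of $Y$, deduce the limit law, and then identify $\Theta$.

\medskip\noindent\textbf{Step 1.} Since $\ell(t)\to0$ and $\E\log Z<\infty$, for every $y>0$,
\begin{equation}\label{slow}
\bar\Lambda(yt)-\Lambda(t)\to0\qquad\text{as }t\to\infty.
\end{equation}
By Lemmas \ref{concave} and \ref{extinct}, $Y(\cdot,r)$ increases continuously and strictly from $0$ to $\infty$. Define $t_y(r)$ by $Y(t_y(r),r)=y$. By Lemma \ref{concave}, $t_y$ is continuous, strictly increasing and unbounded.

Fix $0<y<y'$. As $r\to\infty$, $\chi=\ell(tY)/Y$ tends to $0$ uniformly on $[t_y(r),t_{y'}(r)]$. Integrating \eqref{ode2} over this interval and using \eqref{slow}, we obtain
\begin{equation}\label{levels}
\Lambda(t_{y'}(r))-\Lambda(t_y(r))\to y'-y.
\end{equation}

\noindent\textbf{Step 2.} Put $\Theta(r):=\Lambda(t_1(r))-1$ for $r\ge1$, and extend it to $[0,1]$ with slope one. By \eqref{levels}, for every $y>0$,
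\begin{equation}\label{theta}
\Lambda(t_y(r))-\Theta(r)\to y\qquad\text{as }r\to\infty.
\end{equation}
Fix $y>0$ and, for large $t$, define $r=r(t)$ by $\Lambda(t)-\Theta(r)=y$. Then $r\to\infty$. For any $\eps\in(0,y)$, \eqref{theta} gives $t_{y-\eps}(r)<t<t_{y+\eps}(r)$ eventually. Hence $Y(t,r)\to y$, and
$$\PP_\lambda\big(\Lambda(t)-\Theta(R_t)\le y\big)=\PP_\lambda(R_t\ge r)\to\exp\{-y^{-d/2}\}.$$

\noindent\textbf{Step 3.} Assume that $\liminf_{z\downarrow0}\phi(2z)/\phi(z)>1$. Since $R_t\to\infty$ in probability, it is enough to prove that $\Theta(r)-\Lambda(r^2)\to0$.

There is $\gamma>0$ such that $\phi(y)\ge c(y/z)^\gamma\phi(z)$ for $0<z\le y\le v(1)$. Hence $\varrho(z)^2\phi(z)\le C$ for $z\le v(1)$. By Lemma \ref{upper}(i), $t\le\varrho(v(t))^2$, so $t\phi(v(t))\le C$ for $t\ge1$.

Let $t\ge r^2\ge1$ and $z=u_r(t,0)$. If $t\phi(z)\le\delta(\frac12,d)$, then $G\ge H/2$ by Lemma \ref{gauss}. Otherwise $\varrho(z)\le C\sqrt t$, and Lemma \ref{upper} with $M=z$ gives $H\le Czt^{d/2}$. In both cases $G\ge cH$, and therefore $\chi\le Ct\phi(v(t))\le C$. By \eqref{ode2},
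$$\partial_t[\bar\Lambda(tY)]\le C\,\partial_tY\qquad(t\ge r^2\ge1).$$
Fix $\eta>0$. Since $\chi(t_\eta(r),r)\to0$, Lemma \ref{gauss} gives $t_\eta(r)>r^2$ for large $r$. In particular $Y(r^2,r)<\eta$. Integrating over $[r^2,t_\eta(r)]$, we find
$$0\le\bar\Lambda(\eta t_\eta(r))-\bar\Lambda(\eta r^2)\le C\eta.$$
By \eqref{slow} and \eqref{theta}, $\limsup_{r\to\infty}|\Theta(r)-\Lambda(r^2)|\le(C+1)\eta$. Let $\eta\to0$.\qed

\section{Proof of Theorem \ref{th4}}\label{s6}
By \eqref{mass}, the limit $K(r):=\lim_{t\to\infty}H(t,r)$ exists and is finite. Step 1 shows that it defines a non-degenerate law, and Steps 2 and 3 find the tail.

\medskip\noindent\textbf{Step 1.} Suppose that $Y(T,r)\le\eta$. Integrating the upper bound in \eqref{ode2} from the time at which $Y$ reaches $\eta$, if there is one, gives
$$K(r)^{-2/d}\le\eta+\Lambda(\infty)-\Lambda(\eta T).$$
Thus $K(r)>0$. For fixed $\eta$ and $T$, the hypothesis holds for all large $r$. Letting $r\to\infty$, then $T\to\infty$, then $\eta\to0$ shows that $K(\infty)=\infty$.

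\medskip\noindent\textbf{Step 2.} Let $\beta>2/d$, fix $\beta'\in(2/d,\beta)$, and use the notation of Lemma \ref{scaling}. For large $\rho$ we have $\tilde H(1,1)\le C$ and, by Potter's bounds, $\tilde\phi(y)\le2y^{\beta'}$ for $y\le1$. By \eqref{mass} and \eqref{GH}, for large $t$,
$$0\le\log\frac{\tilde H(t,1)}{\tilde H(\infty,1)}\le\int_t^\infty\tilde\phi(Cs^{-d/2})\,ds\le Ct^{1-d\beta'/2}.$$
Letting $\rho\to\infty$ and then $t\to\infty$ gives $K(\rho)/(z_\rho\rho^d)=\tilde H(\infty,1)\to\kappa_{d,\beta}$. This constant is positive by Step 1.

\medskip\noindent\textbf{Step 3.} Let $\beta=2/d$. Then $\ell$ is slowly varying, and $s\ell'(s)/\ell(s)\to0$ by the monotone density theorem applied to $\psi$. Put $J(\tau):=\Lambda(\infty)-\Lambda(\tau)$. By Karamata's theorem, $J$ is slowly varying and $\ell=o(J)$. Also $\Lambda(\infty)-\bar\Lambda(\tau)\sim J(\tau)$.

Let $\tau=z_r^{-2/d}$, so that $\ell(\tau)=\tau/r^2$. Put $y_M:=H_{2/d}(M,1)^{-2/d}$, which tends to $\infty$ with $M$ by Lemma \ref{extinct}. At the time $t=Mr^2$, Lemma \ref{scaling} gives, as $r\to\infty$,
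$$Y\sim y_M\ell(\tau)=o(J(\tau)),\qquad tY\sim My_M\tau,\qquad\chi\to1/y_M.$$
Integrating \eqref{ode2} over $[Mr^2,\infty)$ yields $K(r)^{-2/d}\le(1+o(1))J(\tau)$.

For the lower bound, fix a small $\delta>0$ and choose $M$ with $1/y_M<\delta$. Write $\sigma=t\,\partial_tY/Y$. Uniformly in $t\ge Mr^2$,
$$t\,\partial_t\log\chi=o(1)(1+\sigma)-\sigma\qquad(r\to\infty).$$
Whenever $\chi=\delta$, Proposition \ref{ode} gives $c\delta\le\sigma\le C\delta$, so this derivative is negative for large $r$. Hence $\chi\le\delta$ on $[Mr^2,\infty)$. Integrate the lower bound in \eqref{ode2}, and let $r\to\infty$ and then $\delta\to0$. This gives $\liminf K(r)^{-2/d}/J(\tau)\ge1$.\qed

\section{Proof of Theorem \ref{th5}}\label{s7}
Sufficiency follows from Theorems \ref{th1}--\ref{th4}. For (ii), take $\Theta(r)=\log(1+r)$ in the first two regimes and $\Theta(r)=r$ in the last. By \eqref{basic}, $\Lambda(\infty)<\infty$ implies $\ell(t)\to0$. For necessity we may therefore assume that $\Lambda(\infty)=\infty$, and that the convergence in (i) or (ii) holds under $\PP_\lambda$.

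The argument has six steps.

Step 1 restates the convergence in terms of quantiles.

Steps 2 and 3 show that if $\liminf\ell=0$, then (i) is impossible and (ii) forces $\ell\to0$.

Step 4 shows that if $\liminf\ell>0$, then $v(t)^{1/d}R_t$ converges in law.

Steps 5 and 6 deduce from this that $\ell$ has a limit in $(0,\infty]$.

\medskip\noindent\textbf{Step 1.} Suppose that $(R_t-b_t)/a_t$ converges in law to a non-degenerate $\xi$. Since $R_t\ge0$, the ratio $b_t/a_t$ is bounded below for large $t$. If it tended to $\infty$ along a sequence, then \eqref{doubling} would give $H(t,b_t+a_tx)/H(t,b_t+a_tx')\to1$ for all $x,x'$. The distribution function of $\xi$ would then be constant, which is impossible.

If $b_t/a_t\to b_*\in\R$ along a sequence, then along it $H(t,a_tr)\to-\log\PP(\xi+b_*\ge r)$ at all continuity points $r>0$. By non-degeneracy this limit lies in $(0,\infty)$ for some such $r$, and by \eqref{doubling} for all of them. So $\xi$ is unbounded above, and $-b_*$ is the left endpoint of its support. In particular, $b_t/a_t$ converges. Also $a_t\to\infty$ by Lemma \ref{extinct}. Hence $\log(1+R_t)-\log a_t$ converges in law to $\log(\xi+b_*)$.

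After renaming $b_t$, we may thus assume in both cases that $\Theta(R_t)-b_t$ converges in law to a non-degenerate $\zeta$ with values in $[-\infty,\infty)$. In case (i) $\zeta$ is unbounded above, and in case (ii) it is real.

For $y>0$ and large $t$, define $r_y(t)$ by $Y(t,r_y(t))=y$. It is continuous in $t$ and increases to $\infty$. The number
$$Q_t(y):=\Theta(r_y(t))-b_t$$
is the quantile of $\Theta(R_t)-b_t$ of order $1-\exp\{-y^{-d/2}\}$. Let $Q(y)$ be the corresponding quantile of $\zeta$. The function $Q$ is nonincreasing, non-constant, and finite for small $y$. Convergence in law gives
\begin{equation}\label{quant}
Q(y'')\le\liminf_{t\to\infty}Q_t(y)\le\limsup_{t\to\infty}Q_t(y)\le Q(y')\qquad(0<y'<y<y'').
\end{equation}
For $s<t$ put $F_{s,t}(y):=Y(t,r_y(s))$. Then for every $y$,
\begin{equation}\label{flow}
b_t-b_s=Q_s(y)-Q_t(F_{s,t}(y)).
\end{equation}
We shall exploit the fact that the left side does not depend on $y$.

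We need two estimates for $F_{s,t}$. For $\tau\ge s$, \eqref{basic} gives $\chi(\tau,r_y(s))\le(1+y^{-d/2})\ell(\tau)$. Since $\tau\,\partial_\tau\log Y\le C\chi$,
\begin{equation}\label{Fup}
y\le F_{s,t}(y)\le y\exp\big\{C(1+y^{-d/2})(\Lambda(t)-\Lambda(s))\big\}.
\end{equation}
If $t\ge2s$, then $\sup_{[s,t]}\ell\le C(\Lambda(t)-\Lambda(s))$ by \eqref{basic}. Let $I\subset(0,\infty)$ be compact. If $y\in I$, $t\ge2s$ and $\Lambda(t)-\Lambda(s)$ is below a threshold depending on $I$, it follows that $Y(\tau,r_y(s))\in[y,2y]$ and $G\ge H/2$ for $\tau\in[s,t]$. Under these conditions \eqref{ode1} gives
\begin{equation}\label{Flow}
F_{s,t}(y)\ge y+c_0\big(\Lambda(yt)-\Lambda(ys)\big),
\end{equation}
where $c_0>0$ depends only on $d$.

\medskip\noindent\textbf{Step 2.} We show that $\liminf\ell=0$ implies $Q(0+)<\infty$. This excludes case (i).

Choose $t_n\to\infty$ with $\ell(t_n)\to0$. For small $\delta>0$, define $s_n<t_n$ by $\Lambda(t_n)-\Lambda(s_n)=\delta$. Then $s_n\to\infty$. By \eqref{basic}, $\Lambda(t_n)-\Lambda(yt_n)\to0$ for each $y>0$. Hence $t_n/s_n\to\infty$, and for $y\le1$,
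\begin{equation}\label{shift}
\Lambda(yt_n)-\Lambda(ys_n)\ge\Lambda(yt_n)-\Lambda(s_n)\to\delta.
\end{equation}
Fix $y_0\in(0,1)$ at which $Q$ is finite and differentiable. By \eqref{quant}, \eqref{flow} and \eqref{Fup} at $y_0$, there is $C_1$ such that for all small $\delta$,
$$\limsup_{n\to\infty}(b_{t_n}-b_{s_n})\le C_1\delta.$$
Now let $\eta\in(0,y_0/4)$. Take $\delta$ so small that \eqref{Flow} holds on $I=[\eta,y_0]$ and $h:=c_0\delta/3\le\eta$. By \eqref{shift}, $\liminf_nF_{s_n,t_n}(y)\ge y+3h$ on $I$. So \eqref{quant} and \eqref{flow} give
$$Q(y+h)-Q(y+2h)\le C_1\delta\qquad(\eta\le y\le y_0-2h).$$
Sum this over $y=\eta,\eta+h,\dots$. There are at most $1/h$ terms, so $Q(2\eta)\le Q(y_0/2)+3C_1/c_0$. The bound does not depend on $\eta$, which proves the claim.

\medskip\noindent\textbf{Step 3.} We show that $\liminf\ell=0$ implies $\ell\to0$. By Step 2 we are in case (ii), so $Q$ is real-valued, and $Q(0+)<\infty$.

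Suppose that $\limsup\ell>0$. For every small $\delta\in(0,1)$ there are then $s_n\to\infty$ with $\ell(s_n)=\delta$. Let $t_n=2s_n$. Take $y$ so small that $M:=\frac d4\log\frac1y\ge1$, and let $r=r_y(s_n)$. If $G(s_n,r)\le M$, then \eqref{GH} and \eqref{FK} give
$$H(t_n,r)\ge e^{-M}y^{-d/2}=y^{-d/4}.$$
Otherwise $u_r(s_n)\ge\min\{Mp_{s_n},s_n^{-d/2}\}$, and \eqref{FK} gives
$$H(t_n,r)\ge e^{-1}\int\min\{Mp_1(x),1\}\,dx.$$
Both bounds tend to $\infty$ as $y\to0$. Thus $\limsup_nF_{s_n,t_n}(y)\to0$ as $y\to0$. Since $Q(0+)<\infty$, \eqref{quant} and \eqref{flow} imply
\begin{equation}\label{nomove}
\limsup_{n\to\infty}(b_{t_n}-b_{s_n})\le0.
\end{equation}
On the other hand, $Q$ is not constant, so there is $y_1>0$ with $Q(y_1-h)>Q(y_1+h)$ for all $h\in(0,y_1)$. If $\delta$ is small enough, \eqref{Flow} and \eqref{basic} give $h\in(0,y_1/4)$ such that $F_{s_n,t_n}(y)\ge y+4h$ on $[y_1/2,y_1]$ for large $n$. Taking $y=y_1-2h$ in \eqref{flow}, we obtain
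$$\liminf_{n\to\infty}(b_{t_n}-b_{s_n})\ge Q(y_1-h)-Q(y_1+h)>0.$$
This contradicts \eqref{nomove}.

\medskip\noindent\textbf{Step 4.} From now on $\inf_{t\ge1}\ell(t)>0$, so Lemma \ref{large} applies. Put $\alpha_t:=v(t)^{-1/d}$, and note that $\alpha_t\ge c\sqrt t$ for $t\ge1$. We show that
\begin{equation}\label{Alim}
H(t,\rho\alpha_t)\to A(\rho)\qquad\text{locally uniformly in }\rho>0,
\end{equation}
where $A$ is an increasing homeomorphism of $(0,\infty)$ and is concave in $\rho^d$.

Let $x_y(t):=\log(r_y(t)/\alpha_t)$ and $x_y^*:=\log(\omega_d^{-1/d}y^{-1/2})$. By Lemmas \ref{concave} and \ref{large}(ii),
\begin{equation}\label{xy}
x_y(t)\le x_y^*,\qquad\lim_{y\to0}\limsup_{t\to\infty}|x_y(t)-x_y^*|=0.
\end{equation}
We claim that, for each $y$, $x_y(t)$ is also bounded below as $t\to\infty$. Suppose instead that $r_n:=r_y(t_n)=o(\alpha_{t_n})$ for some $t_n\to\infty$. Lemma \ref{large}(ii) forces $r_n\le M\sqrt{t_n}$ for some $M$. For $s\in I_n:=[1\vee(r_n/M)^2,t_n]$, Lemma \ref{large}(i) and \eqref{GH} give
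$$y^{-d/2}\le H(s,r_n)\le\int\min\Big\{G(s,r_n),\,Ce^{-((|x|-M-1)^+)^2/2}\Big\}\,dx.$$
So $G\ge c$ and $H\le C$ on $I_n$. At $s=t_n$ this yields $v(t_n)\ge ct_n^{-d/2}$, whence $r_n=o(\sqrt{t_n})$ and $\int_{I_n}ds/s\to\infty$. But \eqref{ode1} gives $s\,\partial_sY\ge c$ on $I_n$, while $Y\le y$ there. This contradiction proves the claim.

For $x>0$, let $\theta^*(x)$ and $\theta_*(x)$ be the upper and lower limits of $\Theta(e^xr)-\Theta(r)$ as $r\to\infty$. Both are nondecreasing, $\theta^*$ is subadditive, and $\theta_*$ is superadditive. Given $0<x<x'$, \eqref{xy} provides small continuity points $y'<y$ of $Q$ such that $x<x_{y'}(t)-x_y(t)<x'$ for large $t$. Since $r_y(t)$ takes all large values,
\begin{equation}\label{sandwich}
\theta^*(x)\le Q(y')-Q(y)\le\theta_*(x').
\end{equation}
In particular, both functions are finite. By Fekete's lemma and \eqref{sandwich}, $\theta^*(x)/x$ and $\theta_*(x)/x$ have a common limit $\gamma$ at infinity, and $\theta_*(x)\le\gamma x\le\theta^*(x)$. Using \eqref{sandwich} again, we get $\theta_*(x)=\theta^*(x)=\gamma x$. Hence $\Theta(e^xr)-\Theta(r)\to\gamma x$, and by monotonicity the convergence is locally uniform.

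It follows that
$$\gamma\,(x_{y'}(t)-x_y(t))\to Q(y')-Q(y)$$
for all continuity points $y'<y$ with $Q(y')$ finite. Since $\zeta$ is non-degenerate, $\gamma>0$. Letting $y'\to0$ and using \eqref{xy}, we see that $x_y(t)$ has a finite limit $x_y$ at every continuity point $y$.

The functions $\rho\mapsto H(t,\rho\alpha_t)$, $t\ge1$, are locally uniformly bounded and concave in $\rho^d$, so they form a relatively compact family. Any limit point $A$ is concave in $\rho^d$ and at least $\omega_d\rho^d$, hence continuous and strictly increasing. It satisfies $A(e^{x_y})=y^{-d/2}$ for a dense set of $y>0$. This determines $A$ and proves \eqref{Alim}.

\medskip\noindent\textbf{Step 5.} Put $m(t):=t^{d/2}v(t)$, which is bounded on $[1,\infty)$. Since
$$\frac t2=\int_{v(t)}^{v(t/2)}\frac{dz}{\psi(z)}\le\frac{v(t/2)}{\psi(v(t))},$$
we have, by Lemma \ref{upper}(i),
\begin{equation}\label{kbound}
1\le t\phi(v(t))\le C/m(t)\qquad(t\ge2).
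\end{equation}
We show that $\liminf m=0$ implies $\ell\to\infty$.

Along a sequence on which $m\to0$, Lemma \ref{large}(ii) identifies $A(\rho)=\omega_d\rho^d$. Suppose that $m(t_n)\ge c$ along another sequence $t_n\to\infty$. By \eqref{kbound}, $t_n\phi(v(t_n))\le C_2$. Fix $\eta\in(0,e^{-C_2})$, and put $s_n=\eta t_n$ and $r_n=\rho\alpha_{t_n}$. The ratio $v(s_n)/v(t_n)$ is bounded. It is at least $1/\eta$, because $-v'/v=\phi(v)\ge1/t$. By \eqref{Alim},
$$H(t_n,r_n)\to\omega_d\rho^d,\qquad H(s_n,r_n)\sim\omega_d\rho^d\,v(s_n)/v(t_n).$$
If $\rho$ is small, then $u_{r_n}(s_n)\le H(s_n,r_n)s_n^{-d/2}\le v(t_n)$ for large $n$. So \eqref{FK} gives $H(s_n,r_n)\le e^{C_2}H(t_n,r_n)$, which contradicts the choice of $\eta$.

Thus $m(t)\to0$. By \eqref{kbound},
$$\ell(\alpha_t^2)=m(t)^{-2/d}\,t\phi(v(t))\ge m(t)^{-2/d}\to\infty.$$
Since $\alpha_t^2$ takes all large values, $\ell\to\infty$.

\medskip\noindent\textbf{Step 6.} Finally, suppose that $\liminf m>0$. We show that $\ell$ has a limit in $(0,\infty)$. Put
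$$k(t):=t\,\partial_t\log\alpha_t=t\phi(v(t))/d.$$
By \eqref{kbound} and \eqref{basic}, the functions $k$, $\ell$ and $\bar\ell$ lie between two positive constants on $[1,\infty)$. Also $k(e^\sigma t)/k(t)=1+O(\sigma)$ as $\sigma\to0$, uniformly in $t\ge1$.

Let $D:=A^{-2/d}$, a decreasing homeomorphism of $(0,\infty)$. For $y=D(\rho)$, put $g(y):=-\rho D'_-(\rho)$, where $D'_-$ is the left derivative. Since $A$ is concave in $\rho^d$ and strictly increasing, $g(y)\in(0,\infty)$.

Let $\eps\in(0,1)$, $y=D(\rho)$ and $r=\rho\alpha_t$. We compute the increment of $Y(\cdot,r)$ over $[t,e^\sigma t]$ in two ways, letting first $t\to\infty$ and then $\sigma\downarrow0$. By \eqref{Alim}, it equals
$$D(\rho\alpha_t/\alpha_{e^\sigma t})-D(\rho)+o(1)=g(y)k(t)\sigma+o(\sigma)+o(1).$$
Here $o(\sigma)$ is uniform in $t$, and $o(1)$ refers to $t\to\infty$. If $y$ is large, then $\chi\le C/y$ is small on this interval. So for $y\ge y(\eps)$, Proposition \ref{ode} shows that the increment lies between $1-\eps$ and $1$ times
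$$\int_t^{e^\sigma t}\bar\ell(sY(s,r))\frac{ds}s=\bar\ell(ty)\sigma+o(\sigma)+o(1).$$
Comparing the two expressions, we obtain for $y\ge y(\eps)$
\begin{equation}\label{rigid}
1-\eps\le\liminf_{t\to\infty}\frac{g(y)k(t)}{\bar\ell(ty)}\le\limsup_{t\to\infty}\frac{g(y)k(t)}{\bar\ell(ty)}\le1.
\end{equation}

Fix $q>1$, and apply \eqref{rigid} to the pairs $(qt,y)$ and $(t,qy)$. The denominators agree, so the upper and lower limits of $k(qt)/k(t)$ differ by a factor of at most $(1-\eps)^{-2}$. As $\eps$ is arbitrary, $k(qt)/k(t)$ converges. The limit is $1$, because $k$ is bounded above and below. Thus $k$ is slowly varying, and
$$\log(\alpha_{qt}/\alpha_t)=k(t)\log q+o(1).$$
Since $m$ is bounded above and below, the left side differs from $\frac12\log q$ by at most a constant independent of $q$. Letting $q\to\infty$ gives $k(t)\to\frac12$.

Returning to \eqref{rigid}, we find $\limsup\bar\ell\le(1-\eps)^{-1}\liminf\bar\ell$ for every $\eps$. So $\bar\ell$ has a limit in $(0,\infty)$. Moreover, $k\to\frac12$ implies that $v$ is regularly varying with index $-d/2$ and that $\phi(v(t))\sim d/(2t)$. Hence $\phi$ is regularly varying at $0$ with index $2/d$, that is, $\ell$ is slowly varying. Therefore $\ell\sim\bar\ell/c_d$ has a limit in $(0,\infty)$. This proves Theorem \ref{th5}.\qed

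\begin{thebibliography}{99}
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{DVJ} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol. II, 2nd ed., Springer, 2008.
\bibitem{DIP} D. A. Dawson, I. Iscoe and E. A. Perkins, Super-Brownian motion: path properties and hitting probabilities, \emph{Probab. Theory Related Fields} 83 (1989), 135--205.
\bibitem{GKS} V. A. Galaktionov, S. P. Kurdyumov and A. A. Samarskii, On asymptotic ``eigenfunctions'' of the Cauchy problem for a nonlinear parabolic equation, \emph{Math. USSR-Sb.} 54 (1986), 421--455.
\bibitem{GV} A. Gmira and L. V\'eron, Large time behaviour of the solutions of a semilinear parabolic equation in $\R^N$, \emph{J. Differential Equations} 53 (1984), 258--276.
\bibitem{Hu} Y. Hu, A note on the empty balls left by a critical branching Wiener process, \emph{Period. Math. Hungar.} 50 (2005), 165--174.
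\bibitem{Kneser} M. Kneser, \"Uber den Rand von Parallelk\"orpern, \emph{Math. Nachr.} 5 (1951), 241--251.
\bibitem{LeGall} J.-F. Le Gall, \emph{Spatial Branching Processes, Random Snakes and Partial Differential Equations}, Birkh\"auser, 1999.
\bibitem{Li} Z. Li, \emph{Measure-Valued Branching Markov Processes}, 2nd ed., Springer, 2022.
\bibitem{LXZ} J. Liu, J. Xiong and S. Zhang, work on the empty balls of super-Brownian motions with general branching mechanisms, as cited in \cite[Section 1.1]{Zhang}.
\bibitem{NV} T. Nguyen Phuoc and L. V\'eron, Local and global properties of solutions of heat equation with superlinear absorption, \emph{Adv. Differential Equations} 16 (2011); arXiv:1002.4737.
\bibitem{Rev96} P. R\'ev\'esz, Balls left empty by a critical branching Wiener process, \emph{J. Appl. Math. Stochastic Anal.} 9 (1996), 531--549.
\bibitem{Rev02} P. R\'ev\'esz, Large balls left empty by a critical branching Wiener field, \emph{Statist. Neerlandica} 56 (2002), 195--205.
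\bibitem{Sheu} Y.-C. Sheu, Asymptotic behavior of superprocesses, \emph{Stochastics Stochastics Rep.} 49 (1994), 239--252.
\bibitem{XZ} J. Xiong and S. Zhang, On the empty balls of a critical super-Brownian motion, arXiv:2204.11468; published version in \emph{Bernoulli} 30 (2024), 72--87.
\bibitem{XZ2} J. Xiong and S. Zhang, On the empty balls of a critical or subcritical branching random walk, arXiv:2212.12833.
\bibitem{Zhang} S. Zhang, On empty balls of critical 2-dimensional branching random walks, arXiv:2502.16225.
\bibitem{ZZ} W. Zhang and X. Zhou, Propagation of support for super-Brownian motion with general branching mechanism, arXiv:2606.03122.
\end{thebibliography}

\end{document}
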